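\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.6cm,right=2.6cm,top=2.9cm,bottom=2.9cm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\def\R{\mathbb{R}}
\def\e{\epsilon}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title[All positive normalized solutions of a Schr\"odinger-Newton system]
{Classification and exact number of positive normalized solutions for a Schr\"odinger-Newton system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study all positive solutions of unit mass of a Schr\"odinger-Newton system in $\R^3$
with an external potential $P$ and a large attractive interaction $a$.

First we show that every positive solution is a single-peak solution, provided that
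$\nabla P$ points outward near infinity in a quantitative sense. No symmetry, no
concentration and no bound on the energy or on the Morse index is assumed. Next we prove
existence, local uniqueness and non-degeneracy of single-peak solutions near a critical
manifold $\Gamma$ of $P$ of dimension $0$, $1$ or $2$, and we compute their Morse index.
As a consequence, if $P$ is a Morse-Bott function and $\Delta P|_\Gamma$ is a Morse
function, then for large $a$ the number of positive solutions equals the number of
critical points of $\Delta P|_\Gamma$. This turns the local uniqueness theorem of Guo,
Luo, Wang and Yang into a global one. Finally, we exclude multi-peak solutions even when
the peaks cluster at one point.

The main tool is a moving plane argument with exponentially small errors, in which the
Newtonian attraction compensates for the lack of symmetry of $P$.
\end{abstract}

\maketitle

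\section{Introduction and main results}

This paper is concerned with the Schr\"odinger-Newton system
\begin{equation}\label{system}
\begin{cases}
-\Delta u+P(x)u=a\psi u+\mu u, & x\in\R^3,\\
-\Delta\psi=\frac{u^2}{2}, & x\in\R^3,
\end{cases}
\end{equation}
with the mass of $u$ prescribed to be one. The interaction $a>0$ is a large parameter,
and the chemical potential $\mu\in\R$ is an unknown. The system is a model for the
polaron, for a one-component plasma \cite{Lieb} and for self-gravitating quantum matter
\cite{Penrose}. Put
\[
\phi_u(x)=\int_{\R^3}\frac{u^2(y)}{|x-y|}\,dy,\qquad M=\frac{a}{8\pi},\qquad \e=\frac1M .
\]
After solving the second equation of \eqref{system}, the problem reads
\begin{equation}\label{main}
-\Delta u+P(x)u=M\phi_u u+\mu u\ \text{ in }\R^3,\qquad u\in H^1(\R^3),\qquad
\int_{\R^3}u^2=1 .
\end{equation}
Throughout, $P$ is continuous and bounded from below, and the equation is understood in
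the sense of distributions. Note that $u$ determines $\mu$.

For constant $P$ the positive solutions are completely known. By Lieb \cite{Lieb} and
Ma-Zhao \cite{MZ}, the equation $-\Delta U+U=\frac1{8\pi}\phi_UU$ has a unique positive
solution in $H^1(\R^3)$ up to translations; we denote the radial one by $U$. It is
non-degenerate by Lenzmann \cite{Len} and Wei-Winter \cite{WW}. The recent preprints
\cite{FLZ,XZZ} extend these facts to more general autonomous Choquard equations.

For non-constant $P$, the available results deal with special classes of solutions.
Constrained minimizers are studied, for instance, in \cite{LXZ}. For the semiclassical
problem without constraint, multi-peak solutions were constructed in \cite{WW}; their
local uniqueness is due to Luo-Peng-Wang \cite{LPW}, and the non-degeneracy of peak
solutions to Guo-Xie \cite{GX}. Solutions with many distant peaks were found by
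Hu-Jevnikar-Xie \cite{HJX} and, with prescribed mass and a periodic potential, by Liu
\cite{Liu}. Normalized peak solutions of local equations were obtained by reduction
methods in \cite{LPWY,PPVV}.

The work closest to ours is that of Guo, Luo, Wang and Yang \cite{GLWY}. Following
Luo-Peng-Wei-Yan \cite{LPWY}, they assume that $P$ has a closed surface $\Gamma$ of
critical points and is non-degenerate in the normal direction. They show that a single
peak on $\Gamma$ must sit at a critical point of $\Delta P|_\Gamma$. Under further
non-degeneracy conditions, they prove that a single-peak solution of \eqref{main} exists
at such a point and is unique \emph{among the single-peak solutions concentrating there}.
They also rule out solutions with a fixed number $m\ge2$ of peaks converging to distinct
points. This leaves open what the other positive solutions of \eqref{main} are, and how
many positive solutions there are in total. We answer both questions for large $a$.

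Let $a_*=\int_{\R^3}U^2$, $\omega=(8\pi/a_*)^2$ and
$Q(y)=\frac{\omega}{\sqrt{8\pi}}U(\sqrt\omega\,y)$, so that
\[
-\Delta Q+\omega Q=\phi_QQ,\qquad \int_{\R^3}Q^2=1 .
\]
Let $u_n$ be positive solutions of \eqref{main} with $a=a_n\to+\infty$. We call them
\emph{single-peak solutions concentrating at $b$} if there are points $x_n\to b$ such that
\begin{equation}\label{peak}
\e_n^{3/2}u_n(x_n+\e_n\,\cdot)\to Q\quad\text{in }H^1(\R^3).
\end{equation}
This is the notion used in \cite{GLWY}, written in terms of $a$ instead of $\mu$. Our
global assumption concerns only the behaviour of $P$ near infinity.

\medskip
\noindent\textbf{($H$).} \emph{$P\in C^1(\R^3)$, and there are $R_0\ge1$, $c_0\in(0,1]$
and $s\ge0$ such that
\[
x\cdot\nabla P(x)\ge c_0|x|\,|\nabla P(x)|\quad\text{and}\quad
|\nabla P(x)|\ge c_0|x|^{-s}\qquad\text{for }|x|\ge R_0 .
\]}

Our first result shows that concentration at a single point is automatic.

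\begin{Thm}\label{th1}
Assume \textup{($H$)}. Let $(u_n,\mu_n)$ be arbitrary positive solutions of \eqref{main}
with $a=a_n\to+\infty$. Then for large $n$ the centres of mass
$x_n=\int_{\R^3}x\,u_n^2$ are well defined and bounded,
\[
\nabla P(x_n)\to0,\qquad \e_n^2\mu_n\to-\omega,
\]
and \eqref{peak} holds.
\end{Thm}

\begin{Rem}
There is no upper bound on the growth of $P$ in ($H$). The assumption holds for every
non-constant polynomial whose leading homogeneous part is positive away from the origin,
and for $\log(1+|x|^2)$, $e^{|x|^2}$ and $-(1+|x|^2)^{-1/2}$. It is not affected by
compactly supported $C^1$ perturbations.

The sign in ($H$) is essential. Let $P$ be smooth, positive and radial, and equal to
$1+\alpha|x|^{-m}$ near infinity, with $\frac12\le m<1$. If $\alpha<0$, then ($H$) holds.
If $\alpha>0$, then \cite{HJX} provides positive solutions with arbitrarily many peaks.
After normalization they solve \eqref{main} along a sequence $a_n\to+\infty$, so the
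conclusion of Theorem \ref{th1} fails.
\end{Rem}

To count the solutions we need a local result at each point of
$\Gamma=\{x:\nabla P(x)=0\}$. For $b\in\Gamma$ we use the Morse-Bott condition.

\medskip
\noindent\textbf{($P_b$).} \emph{Near $b$, the function $P$ is of class $C^4$ and $\Gamma$
is a $C^1$ submanifold of dimension $k\in\{0,1,2\}$. The matrix $D^2P(b)$ has rank $3-k$.}
\medskip

Then $\Gamma$ is of class $C^3$ near $b$ (see Lemma \ref{lem-finite}), so
$\Delta P|_\Gamma$ is of class $C^2$. If $k=0$, we regard $b$ as a non-degenerate critical
point of $\Delta P|_\Gamma$ of index $0$. The \emph{Morse index} of a solution $u$ is the
index of the quadratic form
\begin{equation}\label{form}
\int_{\R^3}\big(|\nabla h|^2+(P-\mu-M\phi_u)h^2\big)-2M\mathcal D(uh,uh),\qquad
\mathcal D(f,g)=\iint\frac{f(x)g(y)}{|x-y|}\,dx\,dy,
\end{equation}
on the space of real $h\in H^1(\R^3)$ with $\int|P|h^2<\infty$ and $\int uh=0$. We call $u$
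\emph{non-degenerate} if the form has trivial kernel on this space.

\begin{Thm}\label{th2}
Assume \textup{($P_b$)}.
\begin{itemize}
\item[(i)] If a sequence of single-peak solutions concentrates at $b$, then $b$ is a
critical point of $\Delta P|_\Gamma$.
\end{itemize}
If $b$ is a non-degenerate critical point of $\Delta P|_\Gamma$, then the following hold.
\begin{itemize}
\item[(ii)] For all large $a$ there is a positive solution $u_{a,b}$ of \eqref{main}, and
these are single-peak solutions concentrating at $b$ as $a\to+\infty$.
\item[(iii)] If $u_n$ are single-peak solutions concentrating at $b$, then
$u_n=u_{a_n,b}$ for large $n$.
\item[(iv)] For large $a$, the solution $u_{a,b}$ is non-degenerate and its Morse index is
\[
\ind D^2P(b)+\ind\Hess(\Delta P|_\Gamma)(b),
\]
where $\ind$ denotes the number of negative eigenvalues.
\end{itemize}
\end{Thm}

\begin{Rem}
For $k=2$, statements of the type (i)--(iii) are the results of \cite{GLWY}. The local
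uniqueness theorem there assumes $P=O(e^{\alpha|x|})$ with $\alpha<2$, and that both
matrices
\[
\big(\partial_{\tau_i}\partial_{\tau_j}\Delta P(b)\big)_{i,j}\quad\text{and}\quad
\big(\partial_{\tau_i}\partial_{\tau_j}\Delta P(b)\big)_{i,j}
+\partial_\nu\Delta P(b)\,\mathrm{diag}(\kappa_1,\kappa_2)
\]
are invertible. Here $\nu$, $\tau_j$ and $\kappa_j$ are the normal, the principal
directions and the principal curvatures of $\Gamma$ at $b$. The second matrix is the
Hessian of $\Delta P|_\Gamma$. Theorem \ref{th2} needs neither the first matrix nor the
growth bound, and it also covers curves of critical points.
\end{Rem}

Our main result is the exact number of positive solutions.

\begin{Thm}\label{th3}
Assume \textup{($H$)}, and \textup{($P_b$)} for every $b\in\Gamma$. Suppose that all
critical points of $\Delta P|_\Gamma$ are non-degenerate, and let $\mathcal B$ be the set
of these points. Then $\mathcal B$ is finite, and there is $a_0>0$ such that for every
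$a\ge a_0$ problem \eqref{main} has exactly $\#\mathcal B$ positive solutions. They are
the solutions $u_{a,b}$, $b\in\mathcal B$.
\end{Thm}

\begin{Rem}
If $P\in C^4$ is a Morse function satisfying ($H$), then for large $a$ the number of
positive solutions is the number of critical points of $P$. In particular the positive
solution is unique for every anisotropic harmonic trap.

For a degenerate example, let $P=(q-1)^2$ with $q=\sum_{i=1}^3x_i^2/d_i^2$ and
$d_1>d_2>d_3>0$. Then $\Gamma$ consists of a non-degenerate maximum at the origin and of
the ellipsoid $\{q=1\}$. On the ellipsoid, $\Delta P=8\sum x_i^2/d_i^4$ has six critical
points, all non-degenerate. So for large $a$ there are exactly seven positive solutions,
with Morse indices $0,0,1,1,2,2,3$.
\end{Rem}

Our last result needs no assumption on $P$ at infinity and none on its critical points.
Unlike the non-existence theorem of \cite{GLWY}, it allows several peaks to have the same
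limit.

\begin{Thm}\label{th4}
Let $P\in C^1(\R^3)$ be bounded from below and let $m\ge2$. There is no sequence of
positive solutions of \eqref{main}, with $a_n\to+\infty$ and $\mu_n<0$, of the form
\begin{equation}\label{multi}
u_n(x)=\frac{-\mu_n}{\sqrt{a_n}}\Big(\sum_{i=1}^mU\big(\sqrt{-\mu_n}(x-x_{n,i})\big)
+\varpi_n(x)\Big),
\end{equation}
where the points $x_{n,i}$ are bounded, $\sqrt{-\mu_n}\,|x_{n,i}-x_{n,j}|\to\infty$ for
$i\ne j$, and $\int_{\R^3}\varpi_n^2=o(|\mu_n|^{-3/2})$.
\end{Thm}

The difficulty in Theorem \ref{th1} is that nothing is known about the shape of $u_n$.
The mass might split into an unbounded number of peaks, spread along a curve or a surface,
or move to infinity. In blow-up analysis, unbounded splitting is usually prevented by a
bound on the energy or on the Morse index, as in \cite{PV}. To our knowledge, no
classification without such a bound was available for \eqref{main} with a non-symmetric
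potential.

We use moving planes \cite{GNN}, although the equation has no symmetry. The function
which we compare with its reflection is the total potential $V=M\phi_u+\mu-P$. Suppose
that the reflection inequality for $u$ holds, up to a small error, for a plane at distance
$d$ from the centre of mass. Then the Newtonian term improves the reflection inequality
for $V$ by an amount of order $Md$, \emph{whatever the distribution of the mass}. This
gain beats the asymmetry of $P$ as soon as $d\ge C/M$, and $1/M$ is exactly the width of
one peak. A localized Picone inequality then gives back the reflection inequality for $u$,
up to an exponentially small error.

Several ingredients are classical. Reflection of the kernel is used in \cite{CLO,MZ}.
Moving planes serve to obtain a priori estimates in \cite{dFLN}, and quantitative versions
of the method for almost symmetric problems can be found in \cite{ABR,CCG}. The test
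functions in our Picone inequality are those of Brezis-Oswald \cite{BO}. Theorem \ref{th2}
is proved by a variational reduction in the spirit of \cite{AMS}, applied as in \cite{AW}
to the pair formed by the function and the multiplier. A $C^2$ expansion of the reduced
function replaces the local Pohozaev identities of \cite{GLWY,LPWY}, where the role of
$\Delta P$ was found.

The plan is the following. Section \ref{s2} contains the a priori bounds and the moving
plane estimate, and Theorem \ref{th1} is proved in Section \ref{s3}. In Section \ref{s4} we
locate the peak and construct the solutions. The proofs of Theorems \ref{th2} and \ref{th3}
are completed in Section \ref{s5}, and Theorem \ref{th4} is proved in Section \ref{s6}.
Known results, the linear theory and two Picone inequalities are collected in Appendices
\ref{sa} to \ref{sc}.

We write $|\cdot|_q$ for the norm of $L^q(\R^3)$, and integrals without a domain are taken
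over $\R^3$. Adding the same constant to $P$ and $\mu$, we assume $P\ge0$, except in
Section \ref{s6}.

\section{Estimates for arbitrary positive solutions}\label{s2}

A solution of \eqref{main} satisfies
\[
-\Delta u=Vu,\qquad V=M\phi_u+\mu-P .
\]
By Lemma \ref{lem-hardy} and elliptic regularity, $u\in C^1$, and $u\in C^2$ if
$P\in C^1$. Testing the equation with $\chi^2u$, where $\chi$ is a cut-off function
increasing to $1$, we see that $\int Pu^2<\infty$. Hence the equation can be tested with
any $h\in H^1$ such that $\int Ph^2<\infty$.

\begin{Lem}\label{lem-apriori}
There are $C,A\ge1$, depending only on $P$, such that every positive solution of
\eqref{main} with $M\ge1$ satisfies
\[
|\nabla u|_2+|\phi_u|_\infty\le CM,\qquad |\mu|+|\nabla\phi_u|_\infty\le CM^2,\qquad
|u|_\infty\le AM^{3/2}.
\]
\end{Lem}

\begin{proof}
Inequality \eqref{stab} with a fixed test function gives $\mu\le C$. By the equation and
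Lemma \ref{lem-hardy},
\[
|\nabla u|_2^2+\int Pu^2-\mu=M\int\phi_uu^2\le2M|\nabla u|_2 .
\]
Thus $|\nabla u|_2\le CM$ and $|\mu|\le CM^2$, and the bounds on $\phi_u$ follow from Lemma
\ref{lem-hardy}. In particular $V\le CM^2$. For any $x$, the function
$v=\e^{3/2}u(x+\e\,\cdot)$ therefore satisfies $-\Delta v\le Cv$ and $|v|_2=1$. The local
maximum estimate \cite[Theorem 8.17]{GT} gives $v(0)\le A$.
\end{proof}

\begin{Lem}\label{lem-decay}
Let $u\in H^1\cap C^1\cap L^\infty$ be a positive solution of $-\Delta u=Vu$ in $\R^3$,
and let $\lambda,R>0$. If $V(x)\le-\lambda/|x|$ for $|x|\ge R$, then
\[
u(x)\le|u|_\infty\exp\big(-2\sqrt\lambda\,(\sqrt{|x|}-\sqrt R)\big),\qquad x\in\R^3 .
\]
\end{Lem}

\begin{proof}
Let $w$ be the right-hand side. Clearly $u\le w$ for $|x|\le R$. For $|x|>R$,
\[
-\Delta w+\frac\lambda{|x|}w=\frac{3\sqrt\lambda}{2|x|^{3/2}}\,w\ge0\ge
-\Delta u+\frac\lambda{|x|}u .
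\]
Testing the difference with $(u-w)_+\in H^1_0(\{|x|>R\})$ gives $(u-w)_+=0$.
\end{proof}

The next proposition is the core of the paper. It says that the hypothesis of Lemma
\ref{lem-decay} improves itself. Given $\delta>0$, a unit vector $e$ and $t\le1+2\delta$,
we consider the cap
\[
K_{e,t}=\{x:\ |x|\le1+2\delta,\ x\cdot e\ge t\}.
\]

\begin{Prop}\label{prop-key}
Let $0<\delta\le\frac1{100}$, $0<\theta\le\frac{\delta^2}{256}$ and $A,\sigma\ge1$. There is
$N_0=N_0(\delta,\theta,A,\sigma)\ge1$ with the following property. Let $N\ge N_0$ and
$W\in C^1(\R^3)$, and let $u\in H^1\cap C^2$ satisfy
\[
-\Delta u=Vu,\qquad V=N\phi_u-W,\qquad 0<u\le AN^{3/2},\qquad \int u^2=1 .
\]
Suppose that
\begin{equation}\label{key1}
V(x)\le-\frac{\theta N}{|x|}\qquad\text{for }|x|\ge1,
\end{equation}
and that, with $\bar x=\int xu^2$, for every unit vector $e$,
\begin{equation}\label{key2}
\partial_eW+\frac N{64}(1-4\delta-\bar x\cdot e)_+\ge3N^{-\sigma}\qquad
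\text{on }K_{e,1-10\delta}.
\end{equation}
Then $V(x)<-\theta N$ for $|x|=1$.
\end{Prop}

\begin{proof}
Constants depend only on $\delta,\theta,A,\sigma$. By Lemma \ref{lem-decay}, $\bar x$ is
well defined and
\begin{equation}\label{tail}
\tau:=\int_{|x|>1+\delta}|x|u^2\le Ce^{-c\sqrt N}.
\end{equation}
Put $\gamma=N^{-\sigma}$, $t_0=1-4\delta$ and $t_1=1+2\delta$. Fix a unit vector $e$. For
$t\in[t_0,t_1]$ let
\[
d(x)=x\cdot e-t,\qquad \Sigma=\{d>0\},\qquad x^t=x-2d(x)e,\qquad \tilde u(x)=u(x^t).
\]
On $\Sigma$ define $f=(u^2-\tilde u^2)_+$ and $g=(\tilde u^2-u^2)_+$. The failure of the
reflection inequality $u\le\tilde u$ is measured by
\[
I(t)=\int_\Sigma d(y)f(y)\,dy .
\]
For $F\in C^1(\R^3)$ we use the difference quotient
\[
q_tF(x)=\int_0^1\partial_eF\big(x-2r\,d(x)e\big)\,dr .
\]
It is continuous in $(t,x)$. It equals $\frac{F(x)-F(x^t)}{2d(x)}$ in $\Sigma$, and
$\partial_eF(x)$ on $\partial\Sigma$.

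\smallskip
\noindent\textbf{Step 1: the gain from the Newtonian term.} Since $\int u^2=1$, we have
\[
\int_\Sigma d(y)\big(\tilde u^2-u^2\big)(y)\,dy=-\int_{\R^3}d(y)u^2(y)\,dy=t-\bar x\cdot e .
\]
As $\tilde u^2-u^2=g-f$, it follows that
\begin{equation}\label{moment}
\int_\Sigma d(y)g(y)\,dy\ge(t-\bar x\cdot e)_+\qquad\text{and}\qquad
\bar x\cdot e\le t+I(t).
\end{equation}
For $x,y\in\Sigma$ we have $|x-y^t|^2=|x-y|^2+4d(x)d(y)$. Splitting the integral which
defines $\phi_u$ along $\partial\Sigma$, we obtain for $x\in\Sigma$
\[
-q_t\phi_u(x)=\int_\Sigma G(x,y)\big(g(y)-f(y)\big)\,dy,
\]
where
\[
G(x,y)=\frac1{2d(x)}\Big(\frac1{|x-y|}-\frac1{|x-y^t|}\Big)
=\frac{2d(y)}{|x-y|\,|x-y^t|\,(|x-y|+|x-y^t|)} .
\]
Because $|x-y^t|\ge\max\{|x-y|,d(y)\}$,
\begin{equation}\label{kernel}
\frac{d(y)}{|x-y^t|^3}\le G(x,y)\le\min\Big\{\frac{d(y)}{|x-y|^3},\frac1{|x-y|^2}\Big\}.
\end{equation}

Let $x\in\Sigma$ with $|x|\le2$. If $|y^t|\le2$, then $G(x,y)\ge d(y)/64$. Moreover
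$g\le\tilde u^2$, and $d(y)=t-y^t\cdot e\le2|y^t|$ when $|y^t|>2$. So the region $|y^t|>2$
contributes at most $2\tau$ to the first integral in \eqref{moment}, and
\[
\int_\Sigma G(x,y)g(y)\,dy\ge\frac1{64}\big((t-\bar x\cdot e)_+-2\tau\big).
\]
For the term with $f$, we use the second upper bound of \eqref{kernel} in $B_r(x)$ and the
first one outside. With $r=I(t)^{1/4}$ this gives
\[
\int_\Sigma G(x,y)f(y)\,dy\le4\pi A^2N^3r+r^{-3}I(t)\le CN^3I(t)^{1/4}
\]
(if $I(t)=0$, then $f=0$). Hence
\begin{equation}\label{gain}
-Nq_t\phi_u(x)\ge\frac N{64}(t-\bar x\cdot e)_+-C_1N^4\big(\tau+I(t)^{1/4}\big).
\end{equation}
By continuity, \eqref{gain} holds on all of $K_{e,t}$.

If $x\in K_{e,t}$, then $|x^t|^2=|x|^2-4t\,d(x)\le|x|^2$ and
$x^t\cdot e\ge2t_0-t_1=1-10\delta$. So the segment from $x^t$ to $x$ lies in the convex set
$K_{e,1-10\delta}$. Averaging \eqref{key2} over this segment and adding \eqref{gain}, we get
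\begin{equation}\label{step1}
-q_tV\ge3\gamma+\frac N{64}\big[(t-\bar x\cdot e)_+-(t_0-\bar x\cdot e)_+\big]
-C_1N^4\big(\tau+I(t)^{1/4}\big)\quad\text{on }K_{e,t}.
\end{equation}
The expression in square brackets is non-negative.

\smallskip
\noindent\textbf{Step 2: from $V$ back to $u$.} Let
\[
m(t)=\min_{K_{e,t}}(-q_tV),\qquad \eta=\Big(1+\frac1{2\gamma\delta^2}\Big)\tau .
\]
We claim that
\begin{equation}\label{step2}
m(t)\ge\gamma\quad\Longrightarrow\quad I(t)\le\eta .
\end{equation}
Indeed, $m(t)\ge\gamma$ gives $V(x^t)-V(x)\ge2\gamma\,d(x)$ on $K_{e,t}$. Apply Lemma
\ref{lem-picone} with a Lipschitz function $\chi$ such that $\chi=1$ in $B_{1+\delta}(0)$,
$\chi=0$ outside $B_{1+2\delta}(0)$ and $|\nabla\chi|\le1/\delta$. Since $f\le u^2$,
\[
2\gamma\int_{\Sigma\cap B_{1+\delta}(0)}d(y)f(y)\,dy\le\int_\Sigma f|\nabla\chi|^2
\le\frac\tau{\delta^2}.
\]
The rest of $I(t)$ is at most $\tau$, because $d(y)\le|y|$. This proves \eqref{step2}.

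\smallskip
\noindent\textbf{Step 3: moving the plane.} By \eqref{tail} we can choose $N_0$ so that
\[
C_1N^4\big(\tau+\eta^{1/4}\big)\le\gamma\quad\text{and}\quad\eta\le\delta\qquad
\text{for }N\ge N_0 .
\]
Then \eqref{step1} shows that $I(t)\le\eta$ implies $m(t)\ge2\gamma$. Together with
\eqref{step2}, this means that $m$ takes no value in $[\gamma,2\gamma)$. The function $m$ is
continuous on $[t_0,t_1]$, since the caps depend continuously on $t$ in the Hausdorff
distance. Also $I(t_1)\le\tau\le\eta$, so $m(t_1)\ge2\gamma$. Therefore $m(t)\ge2\gamma$ and
$I(t)\le\eta$ for all $t\in[t_0,t_1]$.

Taking $t=t_0$ in \eqref{moment}, we find $\bar x\cdot e\le1-3\delta$. So for
$t\ge1-2\delta$ the square bracket in \eqref{step1} equals
$t-\max\{t_0,\bar x\cdot e\}\ge\delta$. Given $x\in K_{e,1-2\delta}$, we choose
$t=x\cdot e$ in \eqref{step1} and obtain
\begin{equation}\label{step3}
-\partial_eV\ge\frac{\delta N}{64}\qquad\text{on }K_{e,1-2\delta},
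\ \text{ for every unit vector }e .
\end{equation}

\smallskip
\noindent\textbf{Step 4: conclusion.} Suppose that $V(e_0)\ge-\theta N$ for some unit
vector $e_0$. If $|e|=1$, $e\cdot e_0\ge1-\delta$ and $0\le r\le\delta$, then
$e_0-re\in K_{e,1-2\delta}$. Integrating \eqref{step3}, we get
\[
V(e_0-re)\ge-\theta N+\frac{\delta^2N}{128}\ge\theta N\qquad
\text{for }\frac\delta2\le r\le\delta .
\]
These points fill a truncated cone, which contains a ball whose radius $r_\delta>0$
depends only on $\delta$. Lemma \ref{lem-stab} gives $\theta N\le\pi^2r_\delta^{-2}$. This is
false if $N_0$ is large.
\end{proof}

\section{Proof of Theorem \ref{th1}}\label{s3}

We apply Proposition \ref{prop-key} twice: on large spheres about the origin, and then on
small spheres about the centre of mass. Both times we use the following scaling. Let $u$
be a positive solution of \eqref{main} with $M\ge1$, and let $x_0\in\R^3$, $R>0$. Then
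$\hat u(x)=R^{3/2}u(x_0+Rx)$ has mass one and solves $-\Delta\hat u=\hat V\hat u$, where
\begin{equation}\label{scale}
\hat V(x)=R^2V(x_0+Rx)=N\phi_{\hat u}(x)-W(x),\quad N=MR,\quad
W(x)=R^2\big(P(x_0+Rx)-\mu\big).
\end{equation}
By Lemma \ref{lem-apriori}, $\hat u\le AN^{3/2}$.

\begin{Prop}\label{prop-confine}
Assume \textup{($H$)}. There is $\theta>0$ such that, for all large $a$, every positive
solution of \eqref{main} satisfies $V(x)<-\theta M/|x|$ for $|x|\ge2R_0$.
\end{Prop}

\begin{proof}
We first show that
\begin{equation}\label{limsup}
\limsup_{|x|\to\infty}V(x)<0 .
\end{equation}
Let $r\mapsto e(r)$, $r\ge R_0$, be a curve on the unit sphere with $r|e'(r)|\le c_0$. By
($H$), $P(re(r))$ is non-decreasing in $r$. A path of this kind joins any $x$ with
$|x|\ge R_0$ to any $y$ with $\log(|y|/|x|)\ge\pi/c_0$. Hence
\[
P(x)\le P_\infty:=\liminf_{|y|\to\infty}P(y)\qquad\text{for }|x|\ge R_0 .
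\]
If $\mu\ge P_\infty$, then $V\ge M\phi_u\ge c/|x|$ near infinity for some $c>0$, contrary to
Lemma \ref{lem-stab}. So $\mu<P_\infty$. Since $\phi_u$ vanishes at infinity,
\eqref{limsup} follows.

Let $\delta=c_0^2/100$, $\theta=\delta^2/256$ and $\sigma=s+1$. Suppose that the set
$\{x:|x|\ge2R_0,\ V(x)\ge-\theta M/|x|\}$ is not empty. By \eqref{limsup} it is compact.
Let $R$ be the maximum of $|x|$ on it, and use \eqref{scale} with $x_0=0$. Then $N\ge M$,
and $\hat V$ satisfies \eqref{key1}, with equality at some point of the unit sphere.

For $x\in K_{e,1-10\delta}$ we have $R_0\le|Rx|\le2R$ and
\[
\Big|\frac x{|x|}-e\Big|^2\le2-2\,\frac{1-10\delta}{1+2\delta}\le24\delta\le\frac{c_0^2}4 .
\]
Thus ($H$) gives
\[
\partial_eW(x)=R^3\partial_eP(Rx)\ge\frac{c_0}2|\nabla P(Rx)|\ge\frac{c_0^2}2(2R)^{-s}
\ge\frac3{MR^s}\ge3N^{-\sigma},
\]
provided that $M\ge6\cdot2^sc_0^{-2}$. So \eqref{key2} holds. For $M\ge N_0$ this
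contradicts Proposition \ref{prop-key}.
\end{proof}

Assumption ($H$) is not used in the next result.

\begin{Prop}\label{prop-conc}
Let $P\in C^1(\R^3)$, and let $(u_n,\mu_n)$ be positive solutions of \eqref{main} with
$a_n\to+\infty$. Suppose that there are $\theta_1>0$ and $R_1\ge1$ such that, for large $n$,
\begin{equation}\label{confined}
V_n(x)\le-\frac{\theta_1M_n}{|x|}\qquad\text{for }|x|\ge R_1 .
\end{equation}
Then all the conclusions of Theorem \ref{th1} hold.
\end{Prop}

\begin{proof}
\textbf{Step 1: decay on the scale $\e_n$.} By Lemmas \ref{lem-apriori} and
\ref{lem-decay}, $\int_{|x|>3R_1/2}|x|u_n^2\to0$. So $|x_n|\le2R_1$ for large $n$. Put
\[
\delta=\frac1{100},\qquad \theta=\min\Big\{\frac{\theta_1}2,\frac{\delta^2}{256}\Big\},\qquad
C_2=(3R_1)^3\max_{|x|\le8R_1}|\nabla P|,
\]
and $\Lambda=\max\{N_0(\delta,\theta,A,1),\,128(C_2+3)\}$. We claim that, for large $n$,
\begin{equation}\label{claim}
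V_n(x)<-\frac{\theta M_n}{|x-x_n|}\qquad\text{for }|x-x_n|\ge\Lambda\e_n .
\end{equation}
If $|x-x_n|\ge3R_1$, then $R_1\le|x|<2|x-x_n|$, and \eqref{claim} follows from
\eqref{confined}. Suppose that \eqref{claim} fails somewhere, and let
$R\in[\Lambda\e_n,3R_1]$ be the largest distance from $x_n$ at which it fails. Use
\eqref{scale} with $x_0=x_n$. Then $N\ge\Lambda$, and \eqref{key1} holds with equality at
some point of the unit sphere. The centre of mass of $\hat u$ is $0$, and
$|\nabla W|\le C_2$ in $B_2(0)$. So the left-hand side of \eqref{key2} is at least
$-C_2+N/128\ge3$. This contradicts Proposition \ref{prop-key} and proves \eqref{claim}.

Let $v_n=\e_n^{3/2}u_n(x_n+\e_n\,\cdot)$. By \eqref{claim} and Lemma \ref{lem-decay},
\begin{equation}\label{vdecay}
0<v_n(y)\le Ce^{-2\sqrt{\theta|y|}},\qquad y\in\R^3 .
\end{equation}

\smallskip
\noindent\textbf{Step 2: the profile.} With $\ell_n=-\e_n^2\mu_n$, we have
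\begin{equation}\label{vn}
-\Delta v_n+\big(\ell_n+\e_n^2P(x_n+\e_ny)\big)v_n=\phi_{v_n}v_n,\qquad
\int v_n^2=1,\qquad\int y\,v_n^2=0 .
\end{equation}
By Lemma \ref{lem-apriori} and \eqref{vdecay}, along a subsequence $\ell_n\to\ell$ and
$v_n\to v$, weakly in $H^1$ and strongly in $L^2$. Moreover $\int v^2=1$ and
$\int y\,v^2=0$. By Lemma \ref{lem-hardy}, $\phi_{v_n}\to\phi_v$ uniformly. Hence
$-\Delta v+\ell v=\phi_vv$, and $v>0$ by the strong maximum principle. Since
$\phi_v\ge c/|y|$ near infinity, Lemma \ref{lem-stab} forces $\ell>0$. Lemma \ref{lem-Q}
now gives $\ell=\omega$ and $v=Q$. In particular the whole sequence converges. Testing
\eqref{vn} with $v_n$ and using $P\ge0$, we find
\[
\limsup_{n\to\infty}|\nabla v_n|_2^2\le\int\phi_QQ^2-\omega=|\nabla Q|_2^2 .
\]
So $v_n\to Q$ in $H^1$.

\smallskip
\noindent\textbf{Step 3: the location.} Let $\chi=\chi_0(\cdot-x_n)$, where
$\chi_0\in C_c^\infty(B_3(0))$ equals $1$ in $B_2(0)$. Multiplying the equation by
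$2\chi\,\partial_ju_n$, we get the local Pohozaev identity
\[
\int\chi u_n^2\,\partial_jV_n=\int\Big(\big(|\nabla u_n|^2-V_nu_n^2\big)\partial_j\chi
-2\,\partial_ju_n\,\nabla u_n\cdot\nabla\chi\Big).
\]
By \eqref{vdecay}, the mass of $u_n$ outside $B_1(x_n)$ is $O(e^{-c\sqrt{M_n}})$. Also
$|V_n|\le CM_n^2$ in $B_4(x_n)$. By Caccioppoli's inequality, the right-hand side therefore
tends to zero. Next, $\int u_n^2\,\partial_j\phi_{u_n}=0$ by antisymmetry, and so by Lemma
\ref{lem-apriori}
\[
M_n\int\chi u_n^2\,\partial_j\phi_{u_n}=-M_n\int(1-\chi)u_n^2\,\partial_j\phi_{u_n}\to0 .
\]
Thus $\int\chi u_n^2\,\partial_jP\to0$. By \eqref{vdecay}, this integral equals
$\partial_jP(x_n)+o(1)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th1}}]
Proposition \ref{prop-confine} gives \eqref{confined} with $R_1=2R_0$, and Proposition
\ref{prop-conc} applies.
\end{proof}

\section{Location of the peak and existence of single-peak solutions}\label{s4}

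In this section we assume ($P_b$). Fix $r_0>0$ such that $P$ is of class $C^4$ near
$\overline{B_{2r_0}(b)}$. Let
\[
p(y)=\e^2P(\e y),\qquad \Omega_\e=\{z\in\R^3:|\e z-b|<r_0\}.
\]
Let $H_\e$ be the space of $h\in H^1(\R^3)$ with
$\|h\|_\e^2=\int(|\nabla h|^2+(1+p)h^2)<\infty$, and let $X=H_\e\times\R$. Under the change
of variables $v(y)=\e^{3/2}u(\e y)$, $\ell=-\e^2\mu$, the solutions of \eqref{main}
correspond to the critical points in $X$ of
\[
J(v,\ell)=\frac12\int\big(|\nabla v|^2+pv^2\big)-\frac14\int\phi_vv^2
+\frac\ell2\Big(\int v^2-1\Big).
\]
This is a polynomial of degree four on $X$. By Lemma \ref{lem-hardy}, its derivatives are
bounded on bounded sets, uniformly in $\e$.

Since $P$ may grow arbitrarily fast, we truncate $Q$. Let $\chi\in C_c^\infty(B_2(0))$ be
radial and equal to $1$ in $B_1(0)$. Let $\tilde Q$ be the positive multiple of
$\chi(\sqrt\e\,\cdot)Q$ with $|\tilde Q|_2=1$. Then $\tilde Q-Q$ is smaller than any power
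of $\e$ in every $H^j(\R^3)$. For $z\in\Omega_\e$ and $j=1,2,3$, define $Z(z)\in X$ and
$T_j(z)\in X^*$ by
\[
Q_z=\tilde Q(\cdot-z),\qquad Z(z)=\big(Q_z,\ \omega-p(z)\big),\qquad
\langle T_j(z),(h,\lambda)\rangle=\int h\,\partial_jQ_z ,
\]
where $\partial_j=\partial/\partial y_j$. Finally put
$\kappa(z)=\e^3|\nabla P(\e z)|+\e^4$.

\begin{Prop}\label{prop-red}
There are $r_1,C>0$ such that, for small $\e$ and all $z\in\Omega_\e$, the system
\begin{equation}\label{aux}
J'(Z(z)+\varphi)=\sum_{j=1}^3c_jT_j(z),\qquad \langle T_j(z),\varphi\rangle=0\quad(j=1,2,3)
\end{equation}
has exactly one solution $(\varphi(z),\mathbf c(z))\in X\times\R^3$ with
$\|\varphi\|_X+|\mathbf c|\le r_1$. It is of class $C^2$ in $z$, and
\begin{equation}\label{phi}
\|\partial_z^\alpha\varphi(z)\|_X\le C\kappa(z)\qquad\text{for }|\alpha|\le2 .
\end{equation}
Moreover, $\mathbf c(z)=0$ if and only if $z$ is a critical point of
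$\Phi(z)=J(Z(z)+\varphi(z))$.
\end{Prop}

\begin{proof}
Let $E(z)=J'(Z(z))$. Then
\[
\langle E(z),(h,\lambda)\rangle=\int\big((p-p(z))Q_z+\varrho(\cdot-z)\big)h,\qquad
\varrho=-\Delta\tilde Q+\omega\tilde Q-\phi_{\tilde Q}\tilde Q,
\]
and $\|\varrho\|_{H^2}=O(\e^4)$. We have $|\nabla p(z)|+|D^2p(z)|\le C\kappa(z)$. On the
support of $Q_z$, Taylor's formula gives $|p(y)-p(z)|\le C\kappa(z)(1+|y-z|^2)$. Since $Q$
and its derivatives decay exponentially,
\begin{equation}\label{E}
\|\partial_z^\alpha E(z)\|_{X^*}\le C\kappa(z)\qquad\text{for }|\alpha|\le2 .
\end{equation}

Write \eqref{aux} as $\mathcal G(z,\zeta)=0$, where $\zeta=(\varphi,\mathbf c)$ and
\[
\mathcal G(z,\zeta)=\Big(J'(Z(z)+\varphi)-\sum_jc_jT_j(z),\
\big(\langle T_j(z),\varphi\rangle\big)_j\Big)\in X^*\times\R^3 .
\]
The derivatives of $\mathcal G$ up to order three are bounded for $\|\zeta\|\le1$,
uniformly in $\e$ and $z$. We have $\mathcal G(z,0)=(E(z),0)$. By Lemma \ref{lem-lin},
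$\mathcal G_\zeta(z,0)$ has a uniformly bounded inverse. Hence, for small $\e$, the map
$\zeta\mapsto\zeta-\mathcal G_\zeta(z,0)^{-1}\mathcal G(z,\zeta)$ is a contraction of a ball
of fixed small radius $r_1$. Its fixed point satisfies $\|\zeta(z)\|\le C\kappa(z)$, and it
is of class $C^2$ by the implicit function theorem. By \eqref{E} and the mean value
theorem, $\mathcal G_z$ and $\mathcal G_{zz}$ are $O(\kappa(z))$ at $(z,\zeta(z))$. So
\eqref{phi} follows from
\[
\mathcal G_\zeta\zeta'=-\mathcal G_z,\qquad
\mathcal G_\zeta\zeta''=-\mathcal G_{zz}-2\mathcal G_{z\zeta}\zeta'
-\mathcal G_{\zeta\zeta}[\zeta',\zeta'] .
\]
Finally, $\partial_{z_i}\Phi=\sum_jc_j\langle T_j,\partial_{z_i}(Z+\varphi)\rangle$, and the
matrix
\begin{equation}\label{matrix}
\langle T_j,\partial_{z_i}(Z+\varphi)\rangle=-\delta_{ij}|\partial_1Q|_2^2+o(1)
\end{equation}
is invertible. This gives the last assertion.
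\end{proof}

\begin{Lem}\label{lem-exp}
Let $\beta=\frac16\int|y|^2Q^2$. There are constants $C_\e$ such that
\[
\Psi(\xi):=2\e^{-2}\big(\Phi(\xi/\e)-C_\e\big)=P(\xi)+\e^2g_\e(\xi),
\]
where, uniformly in $B_{r_0}(b)$ as $\e\to0$,
\begin{equation}\label{geps}
\nabla g_\e=\beta\nabla\Delta P+o(1),\qquad
D^2g_\e=\beta D^2\Delta P+o(1)+O\big(|\nabla P|^2\big).
\end{equation}
\end{Lem}

\begin{proof}
With $\xi=\e z$ and a constant $C_\e$ independent of $z$,
\[
J(Z(z))=C_\e+\frac{\e^2}2\int P(\xi+\e y)\tilde Q^2(y)\,dy .
\]
For $|\alpha|\le2$, the function $F=\partial^\alpha P$ is of class $C^2$. Since $\tilde Q$ is
radial,
\[
\int F(\xi+\e y)\tilde Q^2(y)\,dy=F(\xi)+\beta\e^2\Delta F(\xi)+o(\e^2).
\]
It remains to estimate
\[
\Phi-J(Z)=\langle E,\varphi\rangle+\int_0^1(1-r)J''(Z+r\varphi)[\varphi,\varphi]\,dr .
\]
By \eqref{phi} and \eqref{E}, its first and second derivatives in $z$ are $O(\kappa^2)$.
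So it contributes $O(\e^{-5}\kappa^2)=O(\e)$ to $\nabla g_\e$, and
$O(\e^{-6}\kappa^2)=O(|\nabla P|^2+\e^2)$ to $D^2g_\e$.
\end{proof}

\begin{Lem}\label{lem-finite}
\textup{(i)} If critical points of $\Psi$ converge to $b$ along a sequence $\e\to0$, then
$b$ is a critical point of $\Delta P|_\Gamma$.

\textup{(ii)} Let $b$ be a non-degenerate critical point of $\Delta P|_\Gamma$. Then there
is a fixed neighbourhood of $b$ in which $\Psi$ has exactly one critical point $\xi_\e$ for
small $\e$. Moreover $\xi_\e\to b$, and $\xi_\e$ is non-degenerate, of index
$\ind D^2P(b)+\ind\Hess(\Delta P|_\Gamma)(b)$.
\end{Lem}

\begin{proof}
Choose Euclidean coordinates $(x',x'')\in\R^k\times\R^{3-k}$ centred at $b$ with
$\ker D^2P(b)=\R^k\times\{0\}$. Near $b$, the set $\{\nabla_{x''}P=0\}$ is a $C^3$ graph
$x''=w(x')$. It contains the $k$-dimensional manifold $\Gamma$, so the two sets coincide
near $b$. We use the $C^3$ coordinates $t=x'$, $\nu=x''-w(x')$, and we denote derivatives
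in these coordinates by subscripts. Then $P_{\nu\nu}(0)$ is invertible and has the same
index as $D^2P(b)$. Since $P_t$ and $P_\nu$ vanish for $\nu=0$, so do $P_{tt}$, $P_{t\nu}$
and $P_{tt\nu}$. Hence, uniformly for small $t$,
\begin{equation}\label{MB}
P_t=O(|\nu|^2),\qquad P_{t\nu}=O(|\nu|),\qquad P_{tt}=o(|\nu|)\qquad\text{as }\nu\to0 .
\end{equation}
By the chain rule, \eqref{geps} remains valid for the derivatives of the functions $g_\e$
and $\Delta P$ in the new coordinates, and $|\nabla P|=O(|\nu|)$.

Take $r>0$ so small that $\|P_{\nu\nu}(0)^{-1}P_{\nu\nu}-\mathrm{Id}\|\le\frac14$ for
$|t|,|\nu|\le r$. We have $\Psi_\nu(t,0)=O(\e^2)$ and $\Psi_{\nu\nu}=P_{\nu\nu}+O(\e^2)$. So
$\nu\mapsto\nu-P_{\nu\nu}(0)^{-1}\Psi_\nu(t,\nu)$ is a contraction of $\{|\nu|\le r\}$ for
small $\e$. Thus $\Psi_\nu(t,\cdot)$ has exactly one zero $\nu_\e(t)$ there. It is of class
$C^1$ in $t$, and $\nu_\e(t)=O(\e^2)$. The critical points of $\Psi$ in
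$\{|t|,|\nu|\le r\}$ correspond to the zeros of
\[
F_\e(t)=\e^{-2}\Psi_t\big(t,\nu_\e(t)\big),
\]
and
\begin{equation}\label{schur}
DF_\e=\e^{-2}\big(\Psi_{tt}-\Psi_{t\nu}\Psi_{\nu\nu}^{-1}\Psi_{\nu t}\big).
\end{equation}
Let $g_0(t)=\beta(\Delta P)(t,0)$. At $(t,\nu_\e(t))$, the estimates \eqref{geps} and
\eqref{MB} give
\[
\Psi_t=\e^2\nabla g_0(t)+o(\e^2),\qquad \Psi_{tt}=\e^2D^2g_0(t)+o(\e^2),\qquad
\Psi_{t\nu}=O(\e^2).
\]
Therefore $F_\e\to\nabla g_0$ in $C^1(\{|t|\le r\})$, and (i) follows.

In case (ii), $\nabla g_0(0)=0$ and $D^2g_0(0)$ is invertible. After decreasing $r$, the
same contraction argument shows that $F_\e$ has exactly one zero, and that this zero tends
to $0$. By \eqref{schur}, the Hessian of $\Psi$ at the corresponding point is congruent to
the block diagonal matrix with blocks $\Psi_{\nu\nu}$ and $\e^2DF_\e$. This gives the
non-degeneracy and the index. When $k=0$, the variable $t$ is absent and the first
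contraction already proves the lemma.
\end{proof}

Next we check that the reduction captures every single-peak solution.

\begin{Lem}\label{lem-capture}
Let $u_n$ be single-peak solutions concentrating at $b$, and let $(v_n,\ell_n)\in X$ be the
corresponding critical points of $J$. For large $n$ there is a critical point $z_n$ of
$\Phi$ such that $(v_n,\ell_n)=Z(z_n)+\varphi(z_n)$. Moreover $\e_nz_n\to b$.
\end{Lem}

\begin{proof}
Let $y_n=x_n/\e_n$, so that $v_n(y_n+\cdot)\to Q$ in $H^1$. Test the equation for $v_n$
with $\chi_0(\cdot-y_n)$, where $\chi_0\in C_c^\infty$ is non-negative and not zero. This
gives $\ell_n\to\omega$. Testing with $v_n$ then gives $\int pv_n^2\to0$. Hence
$\|(v_n,\ell_n)-Z(y_n)\|_X\to0$.

Let $z_n$ minimize $|v_n-Q_z|_2$ over $|z-y_n|\le1$. Then $|Q_{z_n}-Q_{y_n}|_2\to0$, and so
$z_n-y_n\to0$. The minimum is therefore interior, and
$\int(v_n-Q_{z_n})\partial_jQ_{z_n}=0$ for $j=1,2,3$. Thus
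$\varphi_n=(v_n,\ell_n)-Z(z_n)$ solves \eqref{aux} at $z_n$ with $\mathbf c=0$, and
$\|\varphi_n\|_X\to0$. The lemma follows from Proposition \ref{prop-red}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th2} (i) and (ii)}]
Part (i) follows from Lemma \ref{lem-capture} and Lemma \ref{lem-finite} (i).

For (ii), let $z=\xi_\e/\e$, with $\xi_\e$ as in Lemma \ref{lem-finite} (ii). Then
$(v,\ell)=Z(z)+\varphi(z)$ is a critical point of $J$. As $\e\to0$, we have
$v(z+\cdot)\to Q$ in $H^1$ and $\ell\to\omega$. It remains to prove that $v>0$.

By Lemma \ref{lem-hardy}, $\phi_v\le C$ in $\R^3$, and $\phi_v\le\omega/2$ outside $B_R(z)$
for some fixed $R$. Since $Q>0$, the measure of $S=\{v<0\}\cap B_R(z)$ tends to zero. We
test the equation with the negative part $v_-$ and use the inequalities of H\"older and
Sobolev:
\[
|\nabla v_-|_2^2+\Big(\ell-\frac\omega2\Big)|v_-|_2^2\le C\int_Sv_-^2
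\le C|S|^{2/3}|\nabla v_-|_2^2 .
\]
So $v_-=0$ for small $\e$, and $v>0$ by the strong maximum principle. We set
$u_{a,b}(x)=\e^{-3/2}v(x/\e)$.
\end{proof}

\section{Local uniqueness and the number of positive solutions}\label{s5}

\begin{proof}[\textbf{Proof of Theorem \ref{th2} (iii) and (iv)}]
Let $z_n$ be given by Lemma \ref{lem-capture}. The points $\e_nz_n$ are critical points of
$\Psi$ and converge to $b$. By Lemma \ref{lem-finite} (ii), $\e_nz_n=\xi_{\e_n}$ for large
$n$. This proves (iii).

To prove (iv), write $(v(z),\ell(z))=Z(z)+\varphi(z)$. Applying \eqref{aux} to $(0,1)\in X$,
we see that $|v(z)|_2=1$ for all $z\in\Omega_\e$. From now on $z=\xi_\e/\e$. Up to a positive
factor, the form \eqref{form} becomes
\[
\mathcal Q(h,h')=J''(v,\ell)\big[(h,\lambda),(h',\lambda')\big]\qquad\text{on }
Y=\Big\{h\in H_\e:\int vh=0\Big\}.
\]
For $h,h'\in Y$ the right-hand side does not depend on $\lambda,\lambda'\in\R$. Let
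\[
Y_1=\mathrm{span}\{\partial_{z_i}v:\ i=1,2,3\}\subset Y,\qquad
Y_2=\Big\{h\in Y:\int h\,\partial_jQ_z=0,\ j=1,2,3\Big\}.
\]
By \eqref{matrix}, $\dim Y_1=3$ and $Y=Y_1\oplus Y_2$. Differentiating \eqref{aux} and using
$\mathbf c(z)=0$, we get
\[
J''(v,\ell)\,\partial_{z_i}(v,\ell)=\sum_j(\partial_{z_i}c_j)\,T_j .
\]
So $Y_1$ and $Y_2$ are orthogonal with respect to $\mathcal Q$. By Lemma \ref{lem-lin},
$\mathcal Q$ is positive definite on $Y_2$. Since $J'(v,\ell)=0$, on $Y_1$ we have
$\mathcal Q(\partial_{z_i}v,\partial_{z_j}v)=\partial_{z_i}\partial_{z_j}\Phi(z)$. Thus
$\mathcal Q$ has the same index and nullity as $D^2\Psi(\xi_\e)$, and Lemma
\ref{lem-finite} (ii) gives (iv).
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th3}}]
By ($H$), the set $\Gamma$ is compact. Its subset $\mathcal B$ is closed and discrete,
hence finite. For large $a$, Theorem \ref{th2} (ii) provides the solutions $u_{a,b}$,
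$b\in\mathcal B$. They are distinct, because $u_{a,b}^2$ converges weakly to the Dirac mass
at $b$.

Suppose that along a sequence $a_n\to+\infty$ there are positive solutions $u_n$ different
from all the $u_{a_n,b}$. By Theorem \ref{th1}, a subsequence consists of single-peak
solutions concentrating at some $b\in\Gamma$. Theorem \ref{th2} (i) shows that
$b\in\mathcal B$. Then Theorem \ref{th2} (iii) gives $u_n=u_{a_n,b}$ for large $n$ in this
subsequence, a contradiction.
\end{proof}

\section{Non-existence of multi-peak and clustered solutions}\label{s6}

\begin{proof}[\textbf{Proof of Theorem \ref{th4}}]
Suppose that such a sequence exists. The peaks in \eqref{multi} are asymptotically
orthogonal in $L^2$, so the mass constraint gives
$1=\frac{\sqrt{-\mu_n}}{a_n}(ma_*+o(1))$. In other words,
\begin{equation}\label{mu-m}
\e_n^2\mu_n\to-\frac\omega{m^2}.
\end{equation}
Let $R=1+\sup_{n,i}|x_{n,i}|$. By \eqref{multi} and \eqref{mu-m},
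$\int_{|y|>R}u_n^2\to0$. For $|x|\ge R+1$, Hardy's inequality and Lemma \ref{lem-apriori}
give
\[
\phi_{u_n}(x)\le1+2|\nabla u_n|_2\Big(\int_{|y|>R}u_n^2\Big)^{1/2}=o(M_n).
\]
Hence, for large $n$ and all $|x|\ge R+1$,
\[
V_n(x)\le o(M_n^2)+\mu_n-\inf P\le-\frac{\omega M_n^2}{2m^2}\le-\frac{M_n}{|x|}.
\]
This is \eqref{confined}. Proposition \ref{prop-conc} yields $\e_n^2\mu_n\to-\omega$, which
contradicts \eqref{mu-m} because $m\ge2$.
\end{proof}

\appendix

\section{Known results}\label{sa}

\begin{Lem}\label{lem-hardy}
For $f,g\in H^1(\R^3)$,
\[
\big||x|^{-1}*(fg)\big|_\infty\le2|\nabla f|_2|g|_2,\qquad
\big||x|^{-2}*(fg)\big|_\infty\le4|\nabla f|_2|\nabla g|_2 .
\]
Moreover, $\phi_f$ is of class $C^1$ and tends to zero at infinity.
\end{Lem}

The two estimates follow from the inequalities of Cauchy-Schwarz and Hardy. The last
assertion then follows by approximating $f$ in $H^1$ by functions in $C_c^\infty$.

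The linearized operator at $Q$ is
\[
Lh=-\Delta h+\omega h-\phi_Qh-2\big(|x|^{-1}*(Qh)\big)Q .
\]

\begin{Lem}\label{lem-Q}
\textup{(i)} \textup{(\cite{Lieb,MZ}; see also \cite{CSV})} Let $\ell>0$, and let
$v\in H^1(\R^3)$ be a positive solution of $-\Delta v+\ell v=\phi_vv$ with $|v|_2=1$. Then
$\ell=\omega$ and $v$ is a translate of $Q$.

\textup{(ii)} \textup{(\cite{Lieb,MVS})} The function $Q$ is smooth and decays
exponentially; by elliptic estimates, so do all its derivatives. It minimizes
$\frac12\int|\nabla v|^2-\frac14\int\phi_vv^2$ under the constraint $|v|_2=1$. In
particular, $\langle Lh,h\rangle\ge0$ for all $h\in H^1(\R^3)$ with $\int Qh=0$.

\textup{(iii)} \textup{(\cite{Len,WW})} The kernel of $L$ in $H^1(\R^3)$ is spanned by
$\partial_1Q,\partial_2Q,\partial_3Q$.
\end{Lem}

\section{The linearized problem}\label{sb}

We use the notation of Section \ref{s4}.

\begin{Lem}\label{lem-kernel}
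Let $h\in H^1(\R^3)$, $\lambda\in\R$ and $\mathbf c\in\R^3$ satisfy
\[
Lh+\lambda Q=\sum_jc_j\partial_jQ,\qquad \int Qh=0,\qquad
\int h\,\partial_jQ=0\quad(j=1,2,3).
\]
Then $h=0$, $\lambda=0$ and $\mathbf c=0$.
\end{Lem}

\begin{proof}
Testing with $\partial_jQ$ gives $c_j=0$. Let $\psi_0=2Q+y\cdot\nabla Q$. Differentiating
the equation for $r^2Q(r\,\cdot)$ at $r=1$, we get $L\psi_0=-2\omega Q$. Also
$\int Q\psi_0=\frac12$. So testing with $\psi_0$ gives $\lambda=0$. Then $h=0$ by Lemma
\ref{lem-Q} (iii).
\end{proof}

\begin{Lem}\label{lem-lin}
\textup{(i)} For small $\e$ and all $z\in\Omega_\e$, the operator
$\mathcal G_\zeta(z,0):X\times\R^3\to X^*\times\R^3$ is invertible, and its inverse is bounded
uniformly in $\e$ and $z$.

\textup{(ii)} Let $z\in\Omega_\e$, and let $\e$ and $\|(v,\ell)-Z(z)\|_X$ be small enough.
Then $J''(v,\ell)[(h,0),(h,0)]>0$ for all $h\in H_\e\setminus\{0\}$ with $\int vh=0$ and
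$\int h\,\partial_jQ_z=0$, $j=1,2,3$.
\end{Lem}

\begin{proof}
We use the following fact. If $w_n\to Q$ and $h_n\rightharpoonup h$ in $H^1$, then
\begin{equation}\label{compact}
\int\phi_{w_n}h_n^2+2\mathcal D(w_nh_n,w_nh_n)\to\int\phi_Qh^2+2\mathcal D(Qh,Qh).
\end{equation}
Indeed, $\phi_{w_n}\to\phi_Q$ uniformly, $\phi_Q$ vanishes at infinity, and
$w_nh_n\to Qh$ in $L^{6/5}$. The form $\mathcal D$ is continuous on $L^{6/5}$ by the
Hardy-Littlewood-Sobolev inequality.

(i) The operator maps $(h,\lambda,\mathbf c)$ to the element
\begin{equation}\label{firstcomp}
-\Delta h+\big(\omega-p(z)+p-\phi_{Q_z}\big)h-2\big(|x|^{-1}*(Q_zh)\big)Q_z+\lambda Q_z
-\sum_jc_j\partial_jQ_z
\end{equation}
of $H_\e^*$, together with the four numbers $\int Q_zh$ and $\int h\,\partial_jQ_z$. It is a
compact perturbation of an isomorphism, so a uniform lower bound is enough.

Suppose that there are $\e_n\to0$, $z_n\in\Omega_{\e_n}$ and vectors
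$(h_n,\lambda_n,\mathbf c_n)$ of norm one whose images tend to zero. Along a subsequence,
$h_n(z_n+\cdot)\rightharpoonup h$ in $H^1$, $\lambda_n\to\lambda$ and
$\mathbf c_n\to\mathbf c$. Since $p(z_n+\cdot)\to0$ locally uniformly, the limit satisfies
the system of Lemma \ref{lem-kernel}, and so it is zero. Now test \eqref{firstcomp} with
$h_n$ and use \eqref{compact}. We obtain
\[
\int\big(|\nabla h_n|^2+(\omega-p(z_n)+p)h_n^2\big)\to0 .
\]
Thus $\|h_n\|_{\e_n}\to0$, a contradiction.

(ii) Otherwise there are sequences with $\e_n\to0$, $\|(v_n,\ell_n)-Z(z_n)\|_X\to0$ and
$\|h_n\|_{\e_n}=1$, which satisfy the orthogonality conditions and
\begin{equation}\label{neg}
\int\big(|\nabla h_n|^2+(\ell_n+p)h_n^2\big)\le\int\phi_{v_n}h_n^2+2\mathcal D(v_nh_n,v_nh_n).
\end{equation}
A weak limit $h$ of $h_n(z_n+\cdot)$ is orthogonal in $L^2$ to $Q$ and to all
$\partial_jQ$. By \eqref{compact} and lower semicontinuity, $\langle Lh,h\rangle\le0$. By
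Lemma \ref{lem-Q} (ii), $h$ minimizes this form on $\{\int Qh=0\}$. So $Lh+\lambda Q=0$ for
some $\lambda$, and $h=0$ by Lemma \ref{lem-kernel}. Then the right-hand side of
\eqref{neg} tends to zero, contrary to $\|h_n\|_{\e_n}=1$.
\end{proof}

\section{Two inequalities of Picone type}\label{sc}

In this appendix $V$ is continuous, and $u\in C^1(\R^3)$ is a positive weak solution of
$-\Delta u=Vu$. The first lemma is classical.

\begin{Lem}\label{lem-stab}
For every Lipschitz function $\chi$ with compact support,
\begin{equation}\label{stab}
\int V\chi^2\le\int|\nabla\chi|^2 .
\end{equation}
Hence the minimum of $V$ on any closed ball of radius $r$ is at most $\pi^2r^{-2}$. In
particular, there is no $c>0$ such that $V(x)\ge c/|x|$ for all large $|x|$.
\end{Lem}

\begin{proof}
Let $F=\nabla u/u$. Testing the equation with $\chi^2/u$ gives
\[
\int V\chi^2=\int\big(2\chi F\cdot\nabla\chi-\chi^2|F|^2\big)\le\int|\nabla\chi|^2 .
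\]
For the second assertion, take for $\chi$ the first Dirichlet eigenfunction of the ball.
For the third, use balls $B_r(x)$ with $|x|=2r\to\infty$.
\end{proof}

\begin{Lem}\label{lem-picone}
Let $\Sigma$ be an open half-space. Let $\tilde u$ and $\tilde V$ be the reflections of $u$
and $V$ across $\partial\Sigma$, and let $f=(u^2-\tilde u^2)_+$. For every Lipschitz
function $\chi$ with compact support in $\R^3$,
\[
\int_\Sigma(\tilde V-V)f\chi^2\le\int_\Sigma f|\nabla\chi|^2 .
\]
\end{Lem}

\begin{proof}
Since $f=0$ on $\partial\Sigma$, its extension by zero outside $\Sigma$ is locally
Lipschitz. Let $F=\nabla u/u$ and $\tilde F=\nabla\tilde u/\tilde u$. Test the equation for
$u$ with $f\chi^2/u$, test the equation $-\Delta\tilde u=\tilde V\tilde u$ with
$f\chi^2/\tilde u$, and subtract:
\[
\int_\Sigma(V-\tilde V)f\chi^2
=\int_\Sigma(F-\tilde F)\cdot\big(\nabla(f\chi^2)-(F+\tilde F)f\chi^2\big).
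\]
The integrand on the right vanishes almost everywhere on $\{f=0\}$. On $\{f>0\}$ we have
$\nabla f=2u^2F-2\tilde u^2\tilde F$, and therefore
\[
\nabla f-(F+\tilde F)f=(u^2+\tilde u^2)(F-\tilde F).
\]
Since $u^2+\tilde u^2\ge f$, we conclude that
\[
\int_\Sigma(V-\tilde V)f\chi^2
\ge\int_\Sigma f\big(\chi^2|F-\tilde F|^2+2\chi(F-\tilde F)\cdot\nabla\chi\big)
\ge-\int_\Sigma f|\nabla\chi|^2 .\qedhere
\]
\end{proof}

\end{document}
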